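\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}\newcommand{\ot}{\otimes}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sgn}{sgn}

\title[Admissible subcategories for reflection groups]{Admissible subcategories of equivariant derived categories for real and complex reflection groups}
\author{Claude}
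\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk and Van den Bergh found semiorthogonal decompositions of $D^b_G(V)$, indexed by conjugacy classes, for several reflection groups $G$. We study the other admissible subcategories of $D^b_G(V)$ and find opposite behaviour for real and complex groups. If $G$ preserves a nondegenerate quadratic form, then every connected admissible subcategory is generated by one exceptional object, and Hochschild homology detects every reduced one. Here ``connected'' and ``reduced'' are conditions on Hochschild cohomology in degrees $\le 0$. For $G(m,p,n)$ with $m\ge3$, every category with a full exceptional collection defined over $\Q$ occurs as an admissible subcategory once $n$ is large. Hence the series $G(m,p,n)$ contains connected phantoms exactly when $m\ge 3$. The same universality holds for $S_n$ acting on $(\P^1)^n$, and for Hilbert schemes of points on rational surfaces.
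\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a finite group $G$ acts effectively on a smooth complex quasiprojective variety $X$. The Hochschild homology of the equivariant derived category $D^b_G(X)$ is a sum of terms indexed by the conjugacy classes of $G$. Polishchuk and Van den Bergh \cite{PV} conjectured that, if all the quotients $X^g/C(g)$ are smooth, this sum comes from a semiorthogonal decomposition with pieces $D^b(X^g/C(g))$. They proved this for $S_n$ acting on a power of a curve, for the groups $G(m,1,n)$, and for the Weyl groups of types $G_2$ and $F_4$. Further groups of small rank are treated in \cite{IN} and \cite{Krug}. Pan \cite{Pan} showed that the statement needs a correction when the quotients are disconnected.

These results concern existence. We ask the converse question: which other admissible subcategories does $D^b_G(X)$ have, and does Hochschild homology detect them? If it does, then a semiorthogonal collection with the predicted pieces is automatically full. The obstacle is the possible presence of \emph{phantoms}, that is, nonzero admissible subcategories with zero Hochschild homology and zero Grothendieck group. Kuznetsov \cite{K1} conjectured that smooth projective varieties have none. Counterexamples were found in \cite{BBKS} and \cite{GO}, and Krah \cite{Krah} found one on a rational surface. Nonexistence was proved by Pirozhkov in some two-dimensional situations (see \cite{P1}, \cite{P2}).

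Call a DG-category $\cA$ \emph{reduced} if $HH^i(\cA)=0$ for $i<0$ and the ring $HH^0(\cA)$ has no nilpotents. Call it \emph{connected} if in addition $HH^0(\cA)=\C$. The derived category of a smooth variety is reduced, and Krah's phantom is connected. We say that the action of $G$ is \emph{orthogonal} if the stabilizer of every point preserves a nondegenerate quadratic form on the tangent space. The basic example is a finite subgroup of $\mathrm O(V)$ acting on $V$, such as a finite Coxeter group.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $G$ act orthogonally on a smooth affine variety $X$, and let $\cA\subset D^b_G(X)$ be a nonzero admissible subcategory.}

\emph{(i) If $\cA$ is connected, then it is generated by one exceptional object.}

\emph{(ii) If $\cA$ is reduced, then $HH_0(\cA)\ne0$.}

\emph{(iii) Let $G$ be a real reflection group and $X=V$ its complexified reflection representation. If $\cA$ is reduced, then $K_0(\cA)\neq 0$. Hence a semiorthogonal decomposition of $D^b_G(V)$ into nonzero reduced admissible subcategories has at most as many pieces as $G$ has conjugacy classes.}
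\medskip

The decompositions of \cite{PV} attain the bound in (iii) for types $A$, $B$, $G_2$ and $F_4$.

The proof regards an invariant quadratic form $q$ as a Morse function. If $\cA$ is connected, then $q$ acts on it by zero. This lets us lift $\cA$ functorially to the hypersurface $q=0$. The $2$-periodic version of $\cA$ then embeds into the singularity category of an ordinary double point, which is semisimple. That category consists of spin representations of $G$, so the argument is a relative of Dirac cohomology for graded Hecke algebras \cite{BCT}.

Without the invariant quadratic form, or without affineness, the picture is reversed. By a \emph{rational exceptional category} we mean the complexification of a pretriangulated DG-category over $\Q$ with finite-dimensional total $\Ext$-spaces and a full exceptional collection. A sequence of categories $(\cD_n)$ is \emph{universal} if every rational exceptional category is equivalent to an admissible subcategory of $\cD_n$ for all sufficiently large $n$.

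\medskip
\noindent\textbf{Theorem B.} \emph{The following sequences are universal:}

\emph{(a) $D^b_{G(m,p,n)}(\A^n)$, where $m\ge3$ and $p$ divides $m$;}

\emph{(b) $D^b_{G^n\rtimes S_n}(C^n)$, where $G$ acts effectively on a smooth connected curve $C$, and either $C/G\simeq\P^1$ or some point of $C$ has a stabilizer of order at least $3$;}

\emph{(c) $D^b(\Hilb^n(Y))$, where $Y$ is a smooth projective rational surface.}
\medskip

Case (b) includes $D^b_{S_n}((\P^1)^n)$, whose pieces in \cite[Thm.~B]{PV} are products of projective spaces. The closest earlier result is Orlov's theorem \cite{O} that a category with a full exceptional collection embeds into the derived category of a tower of projective bundles. There the tower is built from the category, whereas the sequences in Theorem B are fixed in advance.

We follow Orlov in adding one exceptional object at a time, but we do so inside derived categories of finite posets. This uses the known relation between $\Ext$-groups over incidence algebras and simplicial cohomology \cite{Ci}. Every finite poset lies in a Boolean cube, and we find large cubes among the exceptional objects that Krug and Sosna \cite{KS} attach to symmetric powers. Together with Krah's example, the two theorems give the following.

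\medskip
\noindent\textbf{Theorem C.} \emph{(i) If $m\ge 3$, then $D^b_{G(m,p,n)}(\A^n)$ contains a connected phantom for all large $n$. If $m\le2$, it contains none for any $n$.}

\emph{(ii) In cases (b) and (c) of Theorem B there is a connected phantom for all large $n$. If $C$ is affine and all stabilizers have order at most $2$, then $D^b_{G^n\rtimes S_n}(C^n)$ contains none for any $n$.}

\emph{(iii) Let $G=G(m,1,n)$ act on $V=\A^n$, with $m\ge3$ and $n$ large. There is a semiorthogonal collection of admissible subcategories of $D^b_G(V)$, equivalent to the categories $D^b(V^g/C(g))$, one for each conjugacy class, which does not generate $D^b_G(V)$.}
\medskip

These results fall short of a complete answer. Theorem A does not exclude phantoms that have nilpotents in $HH^0$ or Hochschild cohomology in negative degrees, and we do not know whether Coxeter groups admit any. The values of $n$ in Theorem B are very large, and we do not estimate them. We prove no new case of the existence conjecture of \cite{PV}.

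Section 1 collects facts on admissible subcategories and hypersurfaces. Section 2 proves Theorem A. In Section 3 we embed rational exceptional categories into cubes. In Section 4 we construct cubes in symmetric powers and prove Theorems B and C.

\medskip
\noindent\emph{Conventions.} We work over $\C$ unless another field is named. In $\langle\cA_1,\cA_2\rangle$ there are no morphisms from $\cA_2$ to $\cA_1$. For a noetherian ring $\Lambda$, the bounded derived category of finitely generated modules is $D^f(\Lambda)$. The irreducible representation of a symmetric group attached to a partition $\la$ is $L_\la$.

\section{Preliminaries}

\subsection{Admissible subcategories and their kernels}\label{kernels}

Let $K$ be an algebraically closed field of characteristic zero, and let $G$ act on a smooth affine $K$-scheme $X$. Set
$$A=G\ltimes\cO(X),\qquad R=\cO(X)^G,$$
so that $D^b_G(X)=D^f(A)=\Perf(A)$.

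Let $\cA\subset D^f(A)$ be admissible. The DG-quotient \cite{Dr} by ${}^\perp\cA$ gives a homomorphism of DG-algebras $A\to B$ with $B\ot^L_AB\simeq B$. Restriction of scalars identifies $\Perf(B)$ with $\cA$, and the left adjoint of the inclusion is $B\ot^L_A-$. In particular $H^*(B)$ is a finitely generated $R$-module. Its support is called the \emph{support} of $\cA$. Restriction from $B$-bimodules to $A$-bimodules is fully faithful, so
\begin{equation}\label{HH}
HH^*(\cA)=\Ext^*_{A\ot A^{op}}(B,B).
\end{equation}

If $A$ is flat over a subalgebra $S\subset R$, the quotient can be formed over $S$. Then $HH^*(\cA/S)=\Ext^*_{A\ot_SA^{op}}(B,B)$. Since $B$ has bounded and finitely generated cohomology, these groups commute with localization in $R$ and with flat base change in $S$.

By additivity, $HH_0(\cA)$ is an $R$-module direct summand of $HH_0(A)=A/[A,A]$. The projection onto it is induced by $B\ot^L_A-$ (see \cite{K1} and \cite[Lem.~1.2.1]{PV}).

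\subsection{Hypersurfaces}

Let $f$ be a central non-zero-divisor in a noetherian ring $\Lambda$, and let $\ov\Lambda=\Lambda/(f)$. For $M,N\in D^f(\ov\Lambda)$ there is an exact sequence
\begin{equation}\label{gysin}
\cdots\to\Ext^{i-2}_{\ov\Lambda}(M,N)\xrightarrow{u}\Ext^i_{\ov\Lambda}(M,N)\to\Ext^i_\Lambda(M,N)\to\Ext^{i-1}_{\ov\Lambda}(M,N)\to\cdots,
\end{equation}
where the Eisenbud operator $u$ commutes with all morphisms \cite{E}. Suppose that $\Lambda$ has finite global dimension. Then the endomorphism algebra $\End_{sg}(M)$ in the singularity category $D^f(\ov\Lambda)/\Perf(\ov\Lambda)$ is the degree zero part of $\Ext^*_{\ov\Lambda}(M,M)[u^{-1}]$ (see \cite{Bu}).

The next lemma is the construction of Shamash and Eisenbud \cite[\S7]{E}, applied to a complex.

\begin{lem}\label{lift}
Let $M$ be a perfect complex over $\Lambda$ such that $\Ext^{<0}_\Lambda(M,M)=0$ and $f\cdot\mathrm{id}_M=0$ in $D^f(\Lambda)$. Then $M$ is the restriction of an object of $D^f(\ov\Lambda)$.
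\end{lem}

\begin{proof}
Represent $M$ by a bounded complex of projectives with differential $\sigma_0$. Choose $\sigma_1$ with $\sigma_0\sigma_1+\sigma_1\sigma_0=f$. For $i\ge2$, choose inductively $\sigma_i$ of degree $1-2i$ with $\sum_{a+b=i}\sigma_a\sigma_b=0$. This is possible because the terms with $a,b\ge1$ add up to a cocycle of degree $2-2i<0$.

Let $\Gamma$ be the free abelian group on elements $z_j$ of degree $-2j$, for $j\ge0$. Let $\partial z_j=z_{j-1}$ and $\partial z_0=0$. The operator $D=\sum\sigma_i\partial^i$ on $M\ot\Gamma$ has square $f\partial$. So it makes $\widetilde M=(M/fM)\ot\Gamma$ into a complex over $\ov\Lambda$.

Adjoin to $M\ot\Gamma$ an exterior variable $e$ of degree $-1$, and use the differential $D+f\,\partial/\partial e-e\partial$. The resulting complex maps to $\widetilde M$, and filtering by $j$ shows that this map is a quasi-isomorphism. It also contains $Mz_0$ as a subcomplex. Filter it by $j$ plus the degree in $e$. Every graded piece except $Mz_0$ is then the cone of an isomorphism. Hence $\widetilde M\simeq M$ over $\Lambda$.
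\end{proof}

\begin{lem}\label{inv}
Let a finite group or $\mathbb G_m$ act on a finite-dimensional semisimple $K$-algebra. Then the algebra of invariants is semisimple.
\end{lem}

\begin{proof}
The trace form of the regular representation is nondegenerate and invariant, so it stays nondegenerate on the invariants. A nilpotent ideal of the invariants lies in its kernel.
\end{proof}

\subsection{Exceptional collections}

An exceptional collection of objects with proper support generates an admissible subcategory of $D^b_G(X)$, for any smooth $X$.

Suppose that $\cT$ and $\cD$ have full exceptional collections. Call a full embedding $\cT\subset\cD$ \emph{complemented} if $\cT^\perp$ is generated by an exceptional collection. A composition of complemented embeddings is complemented. A subcollection of a full exceptional collection generates a complemented subcategory, since the remaining objects can be mutated to its left.

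\section{Orthogonal actions}

We first treat subcategories with finite support. The general case then follows by passing to a generic point of the support.

\subsection{Subcategories with finite support}

We keep the notation of \S\ref{kernels} and assume that $X$ is equidimensional.

\begin{prop}\label{finite}
Let $\cA\subset D^b_G(X)$ be a reduced admissible subcategory with finite support. Assume that the action is orthogonal at the points of $X$ over this support. Then $\cA$ is generated by finitely many completely orthogonal exceptional objects.
\end{prop}

\begin{proof}
If $\dim X=0$, then $A$ is semisimple and the assertion is clear. Otherwise let $\Sigma\subset X$ be the preimage of the support, and let $I$ be its ideal. The map $R\to(\cO(X)/I^3)^G$ is surjective. By orthogonality there is therefore a function $q\in R\cap I^2$ with nondegenerate Hessian at every point of $\Sigma$. Replace $X$ by an invariant affine neighbourhood of $\Sigma$ in which $q$ has no other critical points. This does not change $\cA$. Put $\ov A=A/(q)$.

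We claim that $\End_{sg}(M)$ is semisimple for every $M\in D^f(\ov A)$. It is the algebra of $G$-invariants in the corresponding algebra for the hypersurface $q=0$. The latter has finite length and can be computed after completion at the points of $\Sigma$. By the formal Morse lemma and Kn\"orrer periodicity \cite{Kn}, each completed singularity category is equivalent to that of $K[x]/(x^2)$ or of $K[[x,y]]/(xy)$. In these two categories every endomorphism algebra is a product of matrix algebras. Lemma \ref{inv} now gives the claim.

A power of $q$ annihilates $H^*(B)$, so $q\ot1$ is a nilpotent endomorphism of $B$ in $D^f(A\ot A^{op})$. By \eqref{HH} and reducedness, this endomorphism is zero and $B$ has no negative self-extensions. Lemma \ref{lift} gives a lift $\widetilde B\in D^f(\ov A\ot A^{op})$. Consider the functor
$$\Psi=\widetilde B\ot^L_A-:\cA\to D^f(\ov A).$$
Its composition with restriction to $A$ is isomorphic to the inclusion of $\cA$.

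For $E\in\cA$, the functor $\Psi$ thus gives a multiplicative section of the restriction map $\Ext^*_{\ov A}(\Psi E,\Psi E)\to\Ext^*_A(E,E)$. So \eqref{gysin} breaks into short exact sequences. All the groups vanish in sufficiently negative degrees, so we obtain an isomorphism of graded algebras
$$\Ext^*_{\ov A}(\Psi E,\Psi E)\simeq\Ext^*_A(E,E)\ot K[u].$$
Inverting $u$ gives
$$\End_{sg}(\Psi E)\simeq\bigoplus_i\Ext^{2i}_A(E,E).$$
The graded algebra on the right is therefore semisimple. By Lemma \ref{inv}, so is its degree zero part $\End_A(E)$.

The category $\cA$ is Krull--Schmidt, and we have shown that all its endomorphism algebras are semisimple. Hence indecomposable objects have only scalar endomorphisms, and there are no nonzero maps between nonisomorphic indecomposables. A nonzero bounded complex is not isomorphic to a nontrivial shift of itself. So every indecomposable is exceptional, and two of them are completely orthogonal unless they differ by a shift. The summands of $B$ generate $\cA$.
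\end{proof}

\subsection{Arbitrary supports}

\begin{proof}[Proof of Theorem A]
(i) If $HH^0(\cA)=\C$, then $R$ acts on $H^*(B)$ through a character, so the support is one point. By Proposition \ref{finite}, $\cA\simeq D^f(\C^r)$ for some $r$. Connectedness forces $r=1$.

(ii) Let $Z$ be an irreducible component of the support, of dimension $d$. Choose $t_1,\dots,t_d\in R$ that restrict to a transcendence basis of $\C(Z)$. After inverting an element of $R$ that is nonzero on $Z$, we may assume that the support equals $Z$. By generic smoothness we may also assume that $X$ is smooth over $S=\C[t_1,\dots,t_d]$. Localization preserves reducedness. It also localizes the $R$-module $HH_0(\cA)$, so it suffices to prove nonvanishing after this step.

The ring $A\ot_SA^{op}$ is the quotient of $A\ot A^{op}$ by the central regular sequence $(t_i\ot1-1\ot t_i)$. Apply \eqref{gysin} with $M=N=B$, once for each $t_i$. Ascending induction on the degree shows that $HH^{<0}(\cA/S)=0$ and that $HH^0(\cA/S)$ embeds in $HH^0(\cA)$.

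Let $K$ be an algebraic closure of the fraction field of $S$. In characteristic zero, base change from $S$ to $K$ preserves reduced rings. Hence $\cA_K=\Perf(B\ot_SK)$ is a reduced admissible subcategory of $D^b_G(X_K)$. Its support $Z_K$ is finite and nonempty.

A point $x\in X_K$ over $Z_K$ lies over a generic point of the preimage of $Z$ in $X$. Its stabilizer is that of a general closed point $x'$ of the corresponding component. As representations of this group, $T_xX_K$ and $T_{x'}X\ot K$ differ by $d$ copies of the trivial representation. So the action is orthogonal at $x$.

By Proposition \ref{finite}, $HH_0(\cA_K/K)=K^r$ with $r\ge1$. This space is a quotient of $A\ot_SK$, so the map $A\to HH_0(\cA_K/K)$ is nonzero. That map factors through $HH_0(\cA)$.

(iii) By \cite[Lem.~2.1.1]{PV}, the $R$-module $HH_0(A)$ is the sum over conjugacy classes of the modules $M_g=\cO(V^g)^{C(g)}$. The constants $1\in M_g$ span the image of $\C[G]$, which is also spanned by the Chern characters of projective $A$-modules. By \cite[Prop.~2.2.2]{PV}, the map $V^g/C(g)\to V/G$ is birational onto its image. Hence the support of $M_g/(R\cdot1)$ has dimension less than $\dim V^g$.

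Let $\epsilon$ be the projector of $HH_0(A)$ onto $HH_0(\cA)$, and suppose that $K_0(\cA)=0$. Then $\epsilon$ kills all Chern characters, so $\epsilon|_{M_g}$ factors through $M_g/(R\cdot1)$. Every nonzero submodule of $M_h$ has support of dimension $\dim V^h$. Thus $\epsilon(M_g)$ lies in the sum of the $M_h$ with $\dim V^h<\dim V^g$. So the idempotent $\epsilon$ is nilpotent, hence zero, contradicting (ii).

The bound on the number of pieces follows because $K_0(A)$ is free, of rank equal to the number of conjugacy classes.
\end{proof}

\section{Exceptional collections and finite posets}

For a finite poset $P$, let $D(P)$ be the bounded derived category of functors from $P$ to finite-dimensional $\Q$-vector spaces. Let $\Pi_x$ be the functor with constant value $\Q$ on $\{y\ge x\}$ and zero elsewhere. The $\Pi_x$ are the indecomposable projectives, and they form a full strong exceptional collection.

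\subsection{Diagrams of simplicial complexes}

A \emph{$P$-complex} is a finite simplicial complex $\Delta$ with nonempty subcomplexes $\Delta_x$, for $x\in P$, such that $\Delta_x\subset\Delta_y$ whenever $x\le y$. The reduced rational chain complexes of the $\Delta_x$ form an object $\widetilde C(\Delta)\in D(P)$.

\begin{lem}\label{cells}
Every object of $D(P)$ is isomorphic to a shift of $\widetilde C(\Delta)$ for some $P$-complex $\Delta$.
\end{lem}

\begin{proof}
The zero object comes from a point. Every object has a finite projective resolution, so it is obtained from zero by successive cones of morphisms from shifts of the $\Pi_x$. It therefore suffices to realize the cone of a morphism $\Pi_x[j]\to\widetilde C(\Delta)$. Such a morphism is a class $\alpha\in\widetilde H_j(\Delta_x,\Q)$.

Suspending $\Delta$ and all the $\Delta_y$ shifts $\widetilde C(\Delta)$. Multiplying $\alpha$ by a nonzero integer does not change the cone. By Serre's theorem \cite{Se}, rational stable homotopy agrees with reduced rational homology. So after these two operations $\alpha$ is represented by a map $S^j\to\Delta_x$, which we may take to be simplicial for some triangulation of $S^j$.

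Glue the simplicial mapping cone of this map to $\Delta$ along $\Delta_x$. Add the new simplices to $\Delta_y$ exactly when $y\ge x$. For the resulting $P$-complex $\Delta'$ we have $\widetilde C(\Delta')/\widetilde C(\Delta)\simeq\Pi_x[j+1]$, and the connecting morphism is $\pm\alpha$.
\end{proof}

\begin{prop}\label{poset}
Every rational exceptional category has a complemented embedding into $D(P)\ot\C$ for some finite poset $P$.
\end{prop}

\begin{proof}
We work over $\Q$ and use induction on the length of the collection. Write $\cT=\langle E,\cT'\rangle$ with $E$ exceptional, and fix a complemented embedding $\cT'\subset D(P)$. The category $\cT$ is determined by $\cT'$ and the DG-functor $R\Hom(E,-)$ on $\cT'$ (see \cite[\S3]{O}). Since $\cT'$ has a full exceptional collection, this functor is $R\Hom(M,-)$ for some $M\in\cT'$. By Lemma \ref{cells}, after shifting $E$ we have $M\simeq\widetilde C(\Delta)[2]$.

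Let $L$ be the poset of simplices of $\Delta$, including the empty simplex. Order $P'=L\sqcup P$ by keeping both orders and setting $\sigma<x$ when $\sigma\subset\Delta_x$. Since $P$ is closed upwards in $P'$, extension by zero preserves projectives and embeds $D(P)$ in $D(P')$. Let $S\in D(P')$ be the simple object at the empty simplex. It is exceptional, and $R\Hom(D(P),S)=0$.

Let $i_!:D(L)\to D(P')$ be left adjoint to restriction, and let $N$ be the cone of $i_!(S|_L)\to S$. Then $N$ vanishes on $L$, so $N\in D(P)$. There are no morphisms from the image of $i_!$ to $D(P)$. Hence $R\Hom(S,-)\simeq R\Hom(N,-)$ as DG-functors on $D(P)$.

For $x\in P$, the value of $i_!(S|_L)$ at $x$ is the bar complex with terms
$$\bigoplus_{\sigma_0<\dots<\sigma_j<x,\ \sigma_i\in L}S(\sigma_0).$$
Only chains with $\sigma_0=\emptyset$ contribute. We get the reduced chain complex of the barycentric subdivision of $\Delta_x$, shifted by one, and this identification is natural in $x$. Thus $N\simeq\widetilde C(\Delta)[2]\simeq M$, and $\langle S,\cT'\rangle\simeq\cT$.

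Finally, list the simple objects at the elements of $L$ in an order refining that of $L$. Follow them by a full exceptional collection of $D(P)$ that extends the collection of $\cT'$. The result is a full exceptional collection of $D(P')$, so the embedding is complemented.
\end{proof}

\subsection{Cubes}

An \emph{$r$-cube} in a pretriangulated DG-category over $\C$ is a family of objects $E_I$, indexed by the subsets $I\subset\{1,\dots,r\}$, with two properties:
\begin{enumerate}
\item $\Ext^*(E_I,E_J)$ is $\C$ in degree zero if $I\subset J$, and is zero otherwise;
\item the composition of nonzero maps $E_\emptyset\to E_I\to E_J$ is nonzero.
\end{enumerate}
Any order refining inclusion makes a cube into a strong exceptional collection.

\begin{prop}\label{cube}
For every rational exceptional category $\cT$ there is an $r$ such that $\cT$ has a complemented embedding into the category generated by any $r$-cube.
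\end{prop}

\begin{proof}
Choose nonzero maps $a_I:E_\emptyset\to E_I$. For $I\subset J$, let $a_{IJ}:E_I\to E_J$ be the unique map with $a_{IJ}a_I=a_J$. These maps are closed under composition. So the endomorphism algebra of any subcollection is the incidence algebra of the corresponding subposet of the cube.

Take $P$ from Proposition \ref{poset} and put $r=|P|$. The subsets $\{y\ge x\}\subset P$ are ordered by inclusion exactly as the $\Pi_x$ are ordered by the existence of nonzero maps. The corresponding subcollection of the cube therefore generates $D(P)\ot\C$.
\end{proof}

\section{Actions on powers}

\subsection{Cubes in symmetric powers}

Let $G$ act on a smooth quasiprojective variety $X$. Let $E,F\in D^b_G(X)$ be exceptional objects with proper support such that
\begin{equation}\label{pair}
\Ext^*(F,E)=0,\qquad \Ext^*(E,F)=\Hom(E,F)=:U\neq0.
\end{equation}
Put $d=\dim U$. For a partition $\la$ of $a\le n$, define
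$$E(\la)=\Ind_{S_a\times S_{n-a}}^{S_n}\bigl((E^{\boxtimes a}\boxtimes F^{\boxtimes(n-a)})\ot L_\la\bigr)\in D^b_{G^n\rtimes S_n}(X^n).$$
As a $G^n$-equivariant object, $E(\la)$ is a direct sum over the subsets $T\subset\{1,\dots,n\}$ of size $a$, which record the positions of $E$.

By the K\"unneth formula, there are no extensions from the box product indexed by $T$ to the one indexed by $T'$ unless $T'\subset T$. In that case they form the space $U^{\ot(T\setminus T')}$, in degree zero. The group $S_n$ acts transitively on nested pairs of given sizes. Taking invariants, we find that $\Ext^*(E(\la),E(\mu))$ vanishes unless $\mu\subset\la$, and that otherwise
\begin{equation}\label{skew}
\Ext^*(E(\la),E(\mu))=(L_{\la/\mu}^*\ot U^{\ot c})^{S_c},\qquad c=|\la|-|\mu|,
\end{equation}
in degree zero. Here $L_{\la/\mu}=\Hom_{S_{|\mu|}}(L_\mu,L_\la)$ is the skew representation.

To describe compositions, let $\nu\subset\mu$ and $c'=|\mu|-|\nu|$. The restriction of $L_{\la/\nu}$ to $S_{c'}\times S_c$ has the canonical summand $L_{\mu/\nu}\ot L_{\la/\mu}$. Summing over the intermediate subsets shows that for $\phi:E(\la)\to E(\mu)$ and $\psi:E(\mu)\to E(\nu)$ we have
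\begin{equation}\label{comp}
\psi\circ\phi=\sum_{w\in S_{c'+c}/(S_{c'}\times S_c)}w(\psi\ot\phi).
\end{equation}

Fix $r$, and assume that $N=n-dr(r+1)/2$ is greater than $rd+1$. Let $\la_\emptyset$ be the partition of $n$ with one row of length $N$ and $d$ rows of each of the lengths $r,r-1,\dots,1$. For $I\subset\{1,\dots,r\}$, form $\la_I$ by deleting the last box from every row whose length belongs to $I$.

\begin{prop}\label{sym}
The objects $E(\la_I)$ form an $r$-cube.
\end{prop}

For $d=1$ the nonvanishing of compositions is a form of Olver's lemma on Pieri maps (see \cite{EFW}).

\begin{proof}
We have $\la_J\subset\la_I$ exactly when $I\subset J$. In that case $\la_I/\la_J$ consists of $j=|J\setminus I|$ columns of length $d$, no two of which share a row or a column. So $L_{\la_I/\la_J}$ is induced from the sign character of $(S_d)^j$. The space \eqref{skew} is then the line $(\bigwedge^dU)^{\ot j}$. This proves (1).

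For (2), write $\la,\mu,\nu$ for $\la_\emptyset,\la_I,\la_J$. Let $v$ span the line of invariants in $L_{\la/\nu}\ot(U^*)^{\ot(c'+c)}$. Expand $v=\sum e_\tau\ot v_\tau$ in Young's orthogonal basis, where $\tau$ runs over the standard tableaux of shape $\la/\nu$ (see \cite{OV}).

Let $s$ be a simple transposition such that $\tau$ and $s\tau$ are both standard. Then $s$ acts on the span of $e_\tau$ and $e_{s\tau}$ by a matrix
$$\begin{pmatrix}\beta&\gamma\\ \gamma&-\beta\end{pmatrix},\qquad\gamma\ne0.$$
Invariance of $v$ gives $\gamma v_{s\tau}=(s-\beta)v_\tau$. Any two standard tableaux of the same shape are joined by such moves. So if one $v_\tau$ vanished, they all would. Hence none vanishes.

The summand $L_{\mu/\nu}\ot L_{\la/\mu}$ is spanned by some of the $e_\tau$. So the component $v'$ of $v$ in $L_{\mu/\nu}\ot L_{\la/\mu}\ot(U^*)^{\ot(c'+c)}$ is nonzero. By (1), the invariants of $S_{c'}\times S_c$ in this space form a line, which $v'$ spans. For nonzero $\phi$ and $\psi$, the vector $\psi\ot\phi$ spans the line of invariants in the dual space. Thus $\langle\psi\ot\phi,v'\rangle\ne0$. By \eqref{comp},
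$$\langle\psi\circ\phi,v\rangle=\binom{c'+c}{c}\langle\psi\ot\phi,v'\rangle\neq0.\qedhere$$
\end{proof}

\subsection{Curves, surfaces and the groups $G(m,p,n)$}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{cube}, it suffices to find an $r$-cube with proper support for every $r$ and all large $n$.

(b) By Proposition \ref{sym}, we only need a pair \eqref{pair} in $D^b_G(C)$. If $C/G\simeq\P^1$, pull back $(\cO,\cO(1))$ by the fully faithful functor $D^b(\P^1)\to D^b_G(C)$.

If $D\subset C$ is an orbit with stabilizers of order at least $3$, take $(\cO_{2D},\cO_D)$. This pair is exceptional by \cite[Thm.~4.3.1]{PV}. The resolution $\cO(-2D)\to\cO$ of $\cO_{2D}$ shows that $\Ext^*_G(\cO_{2D},\cO_D)$ is $\C$ in degree zero, because $\cO_D(2D)$ has no invariant sections.

(c) There is a morphism $\pi:Y\to\P^e$, with $e=1$ or $2$, such that $R\pi_*\cO=\cO$. The pair $(\cO,\pi^*\cO(1))$ satisfies \eqref{pair}. Now use the equivalence $D^b(\Hilb^n(Y))\simeq D^b_{S_n}(Y^n)$ of \cite{BKR} and \cite{H}.

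(a) Let $\mu_m$ act on $\A^1$, with character $\chi$ on the coordinate function. Put $\cO_i=(\cO/\mathfrak m_0)\ot\chi^i$ for $i\in\Z/m$. Then $\Ext^*(\cO_i,\cO_j)$ is $\C$ in degree $0$ if $j=i$, is $\C$ in degree $1$ if $j=i+1$, and is zero otherwise. Since $m\ge3$, the pair $E=\cO_0$, $F=\cO_1[1]$ satisfies \eqref{pair} with $d=1$. Proposition \ref{sym} gives an $r$-cube for $G(m,1,n)$.

We check that it remains a cube after restriction to $G(m,p,n)$. The characters of $G(m,1,n)$ that are trivial on this subgroup have the form $\delta_s=(\chi^s)^{\boxtimes n}$. So it suffices to prove that
$$\Ext^*_{G(m,1,n)}(E(\la_I),E(\la_J)\ot\delta_s)=0\qquad\text{for }s\ne0\text{ in }\Z/m.$$

Suppose that a pair of summands, indexed by $T$ and $T'$, contributes to this space. Both subsets have at least $n-r$ elements and $n>2r$, so they meet. Hence $\Ext^*(\cO_0,\cO_s)\ne0$, which forces $s=1$. Since $\Ext^*(\cO_0,\cO_2)=0$, we must have $T\subset T'$.

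The group $S_T$ of permutations of $T$ fixes the pair $(T,T')$. It acts on $\Ext^1(\cO_0,\cO_1)^{\ot T}$ by the sign character, because the factors have odd degree. A nonzero invariant therefore requires
$$\Hom_{S_T}(L_{\la_I}\ot\sgn,L_{\la_J})\ne0.$$
This means that the transpose of $\la_I$ is contained in $\la_J$. But that transpose has $N>r+1$ rows, while $\la_J$ has at most $r+1$.
\end{proof}

\subsection{Phantoms}

Let $Y$ be the blow-up of $\P^2$ at ten general points. It has a full exceptional collection of length $13$. Krah \cite{Krah} constructs an exceptional collection of $13$ line bundles on $Y$, with no nonzero homomorphisms between distinct members, whose orthogonal $\cP$ is a phantom. The generality assumption is the vanishing of sections of finitely many line bundles, which is a nonempty Zariski open condition. So the points can be chosen in $\P^2(\Q)$, and then $D^b(Y)$ is a rational exceptional category.

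The absence of homomorphisms implies that the height $h$ of Krah's collection is at least $2$. By \cite{K2}, the restriction $HH^i(Y)\to HH^i(\cP)$ is bijective for $i\le h-2$. Hence $\cP$ is connected.

\begin{proof}[Proof of Theorem C]
By Theorem B, each of the sequences listed there contains $D^b(Y)$, and hence $\cP$, as an admissible subcategory for large $n$. This gives the existence statements in (i) and (ii).

In the cases where nonexistence is claimed, the variety is affine and every stabilizer acts on the tangent space by signed permutations. The action is therefore orthogonal, and Theorem A(i) applies.

(iii) Consider the decomposition of \cite[Thm.~4.3.3, Cor.~4.3.6]{PV}, whose pieces are the $D^b(V^g/C(g))$. Its pieces supported at the origin are generated by exceptional objects. These are induced from box products of the sheaves $\cO_{jD}$, $1\le j<m$, tensored with irreducible representations of the corresponding Young subgroups. Here $D$ is the origin of $\A^1$. In particular, they include the cube of Proposition \ref{sym} for the pair $(\cO_{2D},\cO_D)$.

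Mutate all the other pieces to the left of this cube, which replaces them by equivalent subcategories. Take $r$ as in Proposition \ref{cube} for $\cT=D^b(Y)$. The category generated by the cube then has a semiorthogonal decomposition into $2^r-13$ exceptional objects and $D^b(Y)$. Replace the cube by these objects followed by Krah's $13$ line bundles. The list of pieces is unchanged up to equivalence. The orthogonal of the new collection is equivalent to $\cP$, so it is nonzero.
\end{proof}

\end{document}
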